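\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{A short proof of two-term asymptotics for\\ singular Schr\"odinger operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^d$ be a bounded open set of class $C^1$. Frank and Larson obtained two-term asymptotics for eigenvalue sums of Schr\"odinger operators on $\Omega$ whose potential has an inverse-square singularity at the boundary. We give a short proof of their theorem under the same hypotheses. Near the boundary we compare with a P\"oschl--Teller operator on a thin slab, whose reflection symmetry reduces the computation of the second term to the midpoint rule.

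\medskip\noindent\textbf{Mathematics Subject Classification 2020.} Primary 35P20

\smallskip\noindent\textbf{Keywords.} Semiclassical asymptotics, Hardy potential, P\"oschl--Teller operator.
\end{abstract}

\section{Introduction}

In this paper we give a short proof of a semiclassical formula of Frank and Larson~\cite{FL21} for Schr\"odinger operators with a Hardy-type singularity at the boundary. Let $d\geq1$, let $\Omega\subset\R^d$ be a bounded open set with $C^1$ boundary, and put $\delta(x)=\dist(x,\partial\Omega)$ for $x\in\Omega$. The operators in question are
\[
 H_{\Omega,b,V}(h)=-h^2\Delta+h^2\,\frac{b(x)^2-\frac14}{\delta(x)^2}+h^2V(x)-1\,,\qquad h>0\,,
\]
with Dirichlet boundary conditions.

We first state the hypotheses. With $x_\pm=\max\{\pm x,0\}$, we assume that
\begin{equation}\label{eq:hyp}
 V\in L^1(\Omega)\,,\qquad V_-\in L^{1+d/2}(\Omega)\,,\qquad b\in L^\infty(\Omega)\,,\qquad \inf_\Omega b>0\,,
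\end{equation}
and that
\begin{equation}\label{eq:osc}
 \omega(r):=\int_{\partial\Omega}\Bigl[\,\sup_{B_r(x)\cap\Omega}b-\inf_{B_r(x)\cap\Omega}b\Bigr]\,d\Haus(x)\to0\qquad\text{as }r\to0^+.
\end{equation}
The integrand is monotone in $r$. Hence for almost every $x\in\partial\Omega$ the supremum and the infimum have a common limit, which we call $b(x)$. The operator $H_{\Omega,b,V}(h)$ is the one associated with the form
\[
 \hh[u]=h^2q[u]+h^2\int_\Omega V|u|^2\,dx-\|u\|^2\,,\qquad
 q[u]=\int_\Omega\Bigl(|\nabla u|^2+\frac{b^2-\frac14}{\delta^2}\,|u|^2\Bigr)dx\,,
\]
on $\{u\in H^1_0(\Omega):V_+|u|^2\in L^1(\Omega)\}$. By Corollary~\ref{cor:hardy} below and the Sobolev embedding theorem, this form is closed and bounded below, and the spectrum is discrete.

\begin{thm}[Frank--Larson]\label{thm:main}
Suppose that $\Omega\subset\R^d$ is a bounded open set with $C^1$ boundary and that \eqref{eq:hyp} and \eqref{eq:osc} hold. With $L_d=(4\pi)^{-d/2}\,\Gamma(2+d/2)^{-1}$ one has, as $h\to0^+$,
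\[
 \Tr(H_{\Omega,b,V}(h))_-=L_dh^{-d}|\Omega|-\frac{L_{d-1}}2\,h^{1-d}\int_{\partial\Omega}b\,d\Haus+o(h^{1-d})\,.
\]
\end{thm}

The case $b\equiv\frac12$, $V\equiv0$ of the Dirichlet Laplacian is due to Frank and Geisinger~\cite{FG11,FG12}. It has since been extended to Lipschitz sets and to Riesz means of any positive order~\cite{FL20,FL24}. Kersten~\cite{Ke} has extended to Lipschitz sets a consequence of Theorem~\ref{thm:main} concerning the spectral density of the Dirichlet Laplacian. For general $b$, the only earlier proof that we know of is the original one. It localizes to a continuum of balls of varying size, following Solovej and Spitzer~\cite{SS}, and controls the errors by a local Hardy--Lieb--Thirring inequality. It then diagonalizes a half-space operator by the Hankel transform, and finds the second coefficient from asymptotic expansions and integral identities for Bessel functions.

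We keep the general scheme of~\cite{FG11,FL21}: the bulk is separated from a boundary layer of width $\ell=h/\eps$, the layer is flattened, and $\eps$ tends to zero after $h$. As there, local upper bounds come from the argument of Berezin and Li--Yau~\cite{Be,LY}, and local lower bounds from trial states in the manner of Kr\"oger and Laptev~\cite{Kr,La}. The simplification comes from three observations.

First, localization already changes the potential by $O(\ell^{-2})$. At no further cost we may therefore replace the half-space, with potential $(b^2-\frac14)t^{-2}$ in the normal variable $t$, by the slab $0<t<3\ell$ with the P\"oschl--Teller potential $(b^2-\frac14)a^2\sin^{-2}(at)$, where $a=\pi/(3\ell)$. For constant $b$ the transverse eigenvalues are exactly $a^2(n+b+\frac12)^2$.

Second, the slab is symmetric. A cutoff with $\chi(t)^2+\chi(3\ell-t)^2=1$ captures exactly half of the mass of every transverse eigenfunction, so no asymptotics of eigenfunctions are needed. The local trace becomes a midpoint Riemann sum for an integral which starts at $b$ instead of $0$, and the missing piece of the integral is the boundary term.

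Third, we use $\delta$ itself as the normal coordinate. This straightens the singular potential and the cutoff exactly. Along the boundary a finite partition of unity independent of $h$ suffices, and all that remains of the multiscale localization is a dyadic partition in the single variable~$\delta$.

The argument does not presuppose the case of the Dirichlet Laplacian. Beyond textbook analysis it uses Hardy's inequality on the half-line, the IMS formula and, once at the very end, the Lieb--Thirring inequality.

Section~\ref{sec:prelim} describes the change of variables and the model on the slab. Section~\ref{sec:local} contains the local estimates, and in Section~\ref{sec:global} we add them up.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ norms and inner products. Positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend only on $\Omega$ and $b$ unless stated otherwise. In particular, they are independent of $h$, $\eps$ and all cutoff functions. Terms $o(\cdot)$ refer to $h\to0^+$ with $\eps$, $V$ and the tangential cutoffs fixed. If $d=1$, then $\R^{d-1}$ is a point of measure one.

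\section{Preliminaries}\label{sec:prelim}

We shall use that $L_d=(2\pi)^{-d}\int_{\R^d}(1-|\xi|^2)_+\,d\xi$. We also recall the IMS formula~\cite[Theorem~3.2]{CFKS}, which is a consequence of the product rule. If finitely many real Lipschitz functions $\phi$ satisfy $\sum_\phi\phi^2=1$ on $\Omega$, then for $u\in H^1_0(\Omega)$
\begin{equation}\label{eq:IMS}
 q[u]=\sum_\phi\Bigl(q[\phi u]-\int_\Omega I\,|\phi u|^2\,dx\Bigr)\,,\qquad I=\sum_\phi|\nabla\phi|^2\,.
\end{equation}

\subsection{Straightening the boundary by the distance function}

Extend $\delta$ to $\R^d$ as the signed distance to $\partial\Omega$, which is $1$-Lipschitz, and let $\nu$ be the inner unit normal. For $0<\eta\leq\frac12$ we call an open ball $B$ centred at $z\in\partial\Omega$ \emph{$\eta$-flat} if
\[
 |\nabla\delta-\nu(z)|\leq\eta\ \text{ a.e.\ in }B\qquad\text{and}\qquad|\nu-\nu(z)|\leq\eta\ \text{ on }B\cap\partial\Omega\,.
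\]
Every sufficiently small ball centred at $z$ is $\eta$-flat. Indeed, let $x\notin\partial\Omega$ be a point where $\delta$ is differentiable and let $x^*$ be a nearest boundary point. Then $x=x^*+\delta(x)\nu(x^*)$, and along the segment between $x^*$ and $x$ the derivative of $\delta$ in the direction $\nu(x^*)$ equals one. Hence $\nabla\delta(x)=\nu(x^*)$. Since $|x^*-z|\leq2|x-z|$ and $\nu$ is continuous, the claim follows.

Given an $\eta$-flat ball, choose coordinates $x=(x',x_d)$ with $z=0$ and $\nu(z)=(0,\dots,0,1)$, and set
\[
 \Phi(x)=(x',\delta(x))\quad\text{for }x\in B\,,\qquad \underline b=\inf_{B\cap\Omega}b\,,\qquad\overline b=\sup_{B\cap\Omega}b\,.
\]
The map $\Phi-\mathrm{id}$ is $\eta$-Lipschitz on $B$. Therefore $\Phi$ is bi-Lipschitz onto an open set, and it maps $B\cap\Omega$ onto the part of $\Phi(B)$ in $\R^d_+=\{y_d>0\}$. Its Jacobian is $J=\partial_d\delta$. On $B\cap\partial\Omega$ it is the projection $x\mapsto(x',0)$, whose surface Jacobian is $\nu_d$. We have
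\begin{equation}\label{eq:J}
 1-\eta\leq J\leq1\,,\qquad 1-\eta\leq\nu_d\leq1\,.
\end{equation}
For $u$ vanishing outside a compact subset of $B$ we write $\tilde u=u\circ\Phi^{-1}$, extended by zero. As $\Phi$ is bi-Lipschitz, such a function $u$ belongs to $H^1_0(\Omega)$ if and only if $\tilde u\in H^1_0(\R^d_+)$.

For a constant $\beta>0$ and $v\in H^1_0(\R^d_+)$, Hardy's inequality $\|v/y_d\|\leq2\|\partial_dv\|$ gives
\begin{equation}\label{eq:hardy}
 q^+_\beta[v]:=\int_{\R^d_+}\Bigl(|\nabla v|^2+\frac{\beta^2-\frac14}{y_d^2}\,|v|^2\Bigr)dy\geq\min\{1,4\beta^2\}\,\|\nabla v\|^2\,.
\end{equation}

\begin{lem}\label{lem:flat}
If $B$ is $\eta$-flat and $u\in H^1_0(\Omega)$ vanishes outside a compact subset of $B$, then
\[
 (1-C\eta)\,q^+_{\underline b}[\tilde u]\leq q[u]\leq(1+C\eta)\,q^+_{\overline b}[\tilde u]\,.
\]
\end{lem}

\begin{proof}
Replacing $b$ by $\beta=\underline b$ lowers $q[u]$, and replacing it by $\beta=\overline b$ raises $q[u]$. Since $D\Phi=\mathrm{id}+O(\eta)$ and $\delta=y_d$ in the new variables,
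\[
 \|\nabla u\|^2=(1+O(\eta))\|\nabla\tilde u\|^2\,,\qquad\|u/\delta\|^2=(1+O(\eta))\|\tilde u/y_d\|^2\,.
\]
By Hardy's inequality both errors are $O(\eta)\|\nabla\tilde u\|^2$, and by \eqref{eq:hardy} this is $O(\eta)\,q^+_\beta[\tilde u]$.
\end{proof}

We record two known consequences. The second is a form of the weak Hardy inequality of Davies~\cite{Da}.

\begin{cor}\label{cor:hardy}
For all $t>0$ and $u\in H^1_0(\Omega)$,
\begin{gather}
 |\{x\in\Omega:\delta(x)\leq t\}|\leq Ct\,,\label{eq:layer}\\
 c\|\nabla u\|^2-C\|u\|^2\leq q[u]\leq C\|u\|_{H^1}^2\,.\label{eq:coercive}
\end{gather}
\end{cor}

\begin{proof}
Fix $\eta$ with $C\eta\leq\frac12$ in Lemma~\ref{lem:flat} and cover $\partial\Omega$ by finitely many $\eta$-flat balls. For small $t$ they cover the set in \eqref{eq:layer}, and by \eqref{eq:J} each of them meets it in measure $O(t)$. For the remaining $t$ the bound is trivial.

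Next take a smooth partition $\sum\phi^2=1$ on $\overline\Omega$ with each $\phi$ compactly supported either in one of the balls or in $\Omega$. Then \eqref{eq:coercive} holds for each $\phi u$: in the first case by Lemma~\ref{lem:flat} and Hardy's inequality, and in the second because the potential is bounded on the support of $\phi$. Now use \eqref{eq:IMS} and $\sum\|\nabla(\phi u)\|^2\geq\|\nabla u\|^2$.
\end{proof}

\subsection{An exactly solvable operator on a slab}

The following lemma is classical~\cite{PT}; see~\cite{GPS} for its connection with Hardy's inequality.

\begin{lem}\label{lem:PT}
For $\beta>0$ there is an orthonormal basis $(v_n)_{n\geq0}$ of $L^2(0,\pi)$, consisting of real functions in $H^1_0(0,\pi)$, such that
\[
 -v_n''+\frac{\beta^2-\frac14}{\sin^2t}\,v_n=\bigl(n+\beta+\tfrac12\bigr)^2v_n\,,\qquad v_n(\pi-t)^2=v_n(t)^2\,.
\]
\end{lem}

\begin{proof}
Let $P$ be the differential expression on the left, let $\alpha=\beta+\frac12$, and put $f_n(t)=\sin^\alpha t\,\cos^nt$. Since $\alpha>\frac12$, we have $f_n\in H^1_0(0,\pi)$. Differentiation gives
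\[
 Pf_n=(n+\alpha)^2f_n-n(n-1)f_{n-2}\,.
\]
The numbers $(n+\alpha)^2$ are distinct, so $P$ has an eigenfunction $f_n+c_1f_{n-2}+c_2f_{n-4}+\cdots$ with eigenvalue $(n+\alpha)^2$. It is even or odd about $\pi/2$. By Hardy's inequality, the identity
\[
 \langle g,Pf_n\rangle=\int_0^\pi\Bigl(g'f_n'+\frac{\beta^2-\frac14}{\sin^2t}\,gf_n\Bigr)dt
\]
extends from real $g\in C_0^\infty(0,\pi)$ to real $g\in H^1_0(0,\pi)$. Thus $P$ is symmetric on the span of the $f_n$, and the eigenfunctions are orthogonal. They span the same space as the $f_n$, which is dense by the Weierstrass theorem.
\end{proof}

For $0<\eps\leq1$ we set, once and for all,
\[
 \ell=h/\eps\,,\qquad a=\pi/(3\ell)\,,\qquad D=\R^{d-1}\times(0,3\ell)\,.
\]
Our model is the form
\[
 q^D_\beta[v]=\int_D\Bigl(|\nabla v|^2+\bigl(\beta^2-\tfrac14\bigr)\frac{a^2}{\sin^2(ay_d)}\,|v|^2\Bigr)dy\,,
\]
which is continuous on $H^1_0(D)$ by Hardy's inequality. Its generalized eigenfunctions and eigenvalues are
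\[
 e_p(y)=e^{i\xi\cdot y'}\sqrt a\,v_n(ay_d)\,,\qquad E_p=|\xi|^2+a^2\bigl(n+\beta+\tfrac12\bigr)^2\,,\qquad p=(\xi,n)\in\R^{d-1}\times\mathbb N_0\,.
\]
We abbreviate $(2\pi)^{1-d}\sum_n\int d\xi$ to $\int dp$. Lemma~\ref{lem:PT} and Plancherel's theorem give
\begin{equation}\label{eq:parseval}
 \|v\|^2=\int|\langle e_p,v\rangle|^2\,dp\,,\qquad q^D_\beta[v]=\int E_p\,|\langle e_p,v\rangle|^2\,dp
\end{equation}
for $v\in C_0^\infty(D)$. By density these identities extend to boundedly supported $v$ in $L^2(D)$ and $H^1_0(D)$, respectively. If $g$ is a real Lipschitz function with bounded support, then testing the equation for $e_p$ against $g^2e_p\in H^1_0(D)$ and taking real parts yields
\begin{equation}\label{eq:product}
 q^D_\beta[ge_p]=E_p\|ge_p\|^2+\|e_p\nabla g\|^2\,.
\end{equation}

The boundary term in Theorem~\ref{thm:main} comes from the next computation.

\begin{lem}\label{lem:slab}
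For $0<\beta\leq\sup_\Omega b$,
\[
 \int(1-h^2E_p)_+\,dp=3\ell L_dh^{-d}-\beta L_{d-1}h^{1-d}+O(\eps h^{1-d})\,,\qquad\int_{h^2E_p<2}dp\leq C\eps^{-1}h^{1-d}\,.
\]
\end{lem}

\begin{proof}
Put $\kappa=ha=\pi\eps/3$. If $h^2E_p<2$, then $|\xi|<\sqrt2/h$ and $n<\sqrt2/\kappa$, which gives the second claim. With $F(k)=(1-k^2)_+^{(d+1)/2}$, integration in $\xi$ shows that
\[
 \int(1-h^2E_p)_+\,dp=L_{d-1}h^{1-d}\sum_{n\geq0}F\bigl(\kappa(n+\beta+\tfrac12)\bigr)\,.
\]
On an interval of length $\kappa$, the mean of $F$ differs from its value at the midpoint by at most $\kappa$ times the variation of $F'$ on that interval. We apply this to the intervals $[\kappa(n+\beta),\kappa(n+\beta+1)]$. Since $F'$ has bounded variation and $F(0)=1$,
\[
 \sum_{n\geq0}F\bigl(\kappa(n+\beta+\tfrac12)\bigr)=\frac1\kappa\int_{\kappa\beta}^\infty F\,dk+O(\kappa)=\frac1\kappa\int_0^\infty F\,dk-\beta+O(\kappa)\,.
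\]
Finally, $L_{d-1}\int_0^\infty F\,dk=\pi L_d$ by Fubini's theorem, and $\pi/\kappa=3\ell/h$.
\end{proof}

\section{Local asymptotics}\label{sec:local}

Write $H=H_{\Omega,b,V}(h)$. For a real Lipschitz function $\phi$ and $\mu>0$ let
\[
 S(\phi,\mu)=\sup\sum_i\bigl(\mu\|\phi u_i\|^2-h^2q[\phi u_i]\bigr)\,,
\]
where the supremum runs over all finite $L^2$-orthonormal families $(u_i)$ in $H^1_0(\Omega)$. We shall bound $S(\phi,\mu)$ from above by Bessel's inequality, and $\Tr(\phi H_-\phi)$ from below by the following version of the variational principle.

\begin{lem}\label{lem:trial}
Let $(w_p)$ be a measurable family in the form domain of $H$, indexed by a finite measure space, such that $\int|\langle w_p,f\rangle|^2\,dp\leq\|\phi f\|^2$ for all $f\in L^2(\Omega)$. Then
\[
 \Tr(\phi H_-\phi)\geq-\int\hh[w_p]\,dp\,.
\]
\end{lem}

\begin{proof}
Let $-\mu_i$ be the negative eigenvalues of $H$ and $f_i$ the orthonormal eigenfunctions. Then $-\hh[w_p]\leq\sum_i\mu_i|\langle w_p,f_i\rangle|^2$. The integral of the right side is at most $\sum_i\mu_i\|\phi f_i\|^2=\Tr(\phi H_-\phi)$.
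\end{proof}

\subsection{Local asymptotics in the bulk}

\begin{lem}\label{lem:bulk}
Let $s\geq h$ and let $\phi$ be a Lipschitz function which vanishes outside $\{s\leq\delta\leq4s\}$ and satisfies $0\leq\phi\leq1$ and $|\nabla\phi|\leq2/s$. Then
\begin{align*}
 S(\phi,1+4h^2s^{-2})&\leq L_dh^{-d}\|\phi\|^2+Ch^{2-d}s^{-1}\,,\\
 \Tr(\phi H_-\phi)&\geq L_dh^{-d}\|\phi\|^2-Ch^{2-d}\Bigl(s^{-1}+\int_\Omega V_+\phi^2\,dx\Bigr)\,.
\end{align*}
\end{lem}

\begin{proof}
The support of $\phi$ has measure at most $Cs$ by \eqref{eq:layer}, and on it $-s^{-2}\leq(b^2-\frac14)\delta^{-2}\leq Cs^{-2}$. Let $w_\xi(x)=\phi(x)e^{i\xi\cdot x}$ and $\mu=1+5h^2s^{-2}\leq6$. By Plancherel's theorem and Bessel's inequality, each sum in the definition of $S(\phi,1+4h^2s^{-2})$ is at most
\[
 \int_{\R^d}(\mu-h^2|\xi|^2)_+\sum_i|\langle w_\xi,u_i\rangle|^2\,\frac{d\xi}{(2\pi)^d}\leq\mu^{1+d/2}L_dh^{-d}\|\phi\|^2\,.
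\]
This gives the first bound. Since $\|\nabla w_\xi\|^2=|\xi|^2\|\phi\|^2+\|\nabla\phi\|^2$, we also have
\[
 -\hh[w_\xi]\geq(1-h^2|\xi|^2)\|\phi\|^2-Ch^2s^{-1}-h^2\int_\Omega V_+\phi^2\,dx\,.
\]
The second bound follows from Lemma~\ref{lem:trial}, applied on $\{|\xi|<1/h\}$ with the measure $(2\pi)^{-d}d\xi$.
\end{proof}

\subsection{Local asymptotics near the boundary}

Let $\chi(t)$ be equal to $1$ for $t\leq\ell$, to $\cos\bigl(\frac\pi2(t/\ell-1)\bigr)$ for $\ell\leq t\leq2\ell$, and to $0$ for $t\geq2\ell$. Then
\begin{equation}\label{eq:chi}
 \chi(t)^2+\chi(3\ell-t)^2=1\,.
\end{equation}

\begin{lem}\label{lem:boundary}
Fix $0<\eps\leq c$, an $\eps^2$-flat ball $B$ and a real function $\psi\in C_0^\infty(B)$. Let $\phi=\psi\,\chi(\delta)$ on $\Omega$ and $\sigma=\int_{\partial\Omega}\psi^2\,d\Haus$. Then, as $h\to0^+$,
\begin{align*}
 S(\phi,1+4\eps^2)&\leq L_dh^{-d}\|\phi\|^2-\bigl(\tfrac12L_{d-1}\underline b-C\eps\bigr)\sigma h^{1-d}+o(h^{1-d})\,,\\
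 \Tr(\phi H_-\phi)&\geq L_dh^{-d}\|\phi\|^2-\bigl(\tfrac12L_{d-1}\overline b+C\eps\bigr)\sigma h^{1-d}+o(h^{1-d})\,.
\end{align*}
\end{lem}

\begin{proof}
We use the slab with $\beta=\underline b$ for the first bound and with $\beta=\overline b$ for the second. The letter $R$ stands for any quantity with $|R|\leq C\eps^2\sigma+o(1)$, uniformly in the indices $p$ under consideration. Thus both bounds are to be proved up to an error $\eps^{-1}h^{1-d}R$.

\medskip\noindent\textbf{Step 1:} (Comparison with the slab) For $0<y_d\leq2\ell$ we have $ay_d\leq2\pi/3$, and so
\[
 h^2\Bigl|\frac{a^2}{\sin^2(ay_d)}-\frac1{y_d^2}\Bigr|\leq Ch^2a^2\leq C\eps^2\,.
\]
If $u\in H^1_0(\Omega)$ vanishes outside the support of $\phi$, then $\tilde u\in H^1_0(D)$ vanishes for $y_d>2\ell$. Hence Lemma~\ref{lem:flat} and \eqref{eq:J}, with $\eta=\eps^2$, give
\begin{align}
 (1+4\eps^2)\|u\|^2-h^2q[u]&\leq(1+C\eps^2)\|\tilde u\|^2-(1-C\eps^2)h^2q^D_{\underline b}[\tilde u]\,,\label{eq:U}\\
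 \|u\|^2-h^2q[u]&\geq(1-C\eps^2)\|\tilde u\|^2-(1+C\eps^2)h^2q^D_{\overline b}[\tilde u]\,.\label{eq:L}
\end{align}
We take $\eps$ so small that $C\eps^2\leq\frac13$ here.

\medskip\noindent\textbf{Step 2:} (Use of the symmetry) In the slab, $\tilde\phi(y)=\tilde\psi(y)\chi(y_d)$. The function $\tilde\psi$ is Lipschitz, compactly supported and independent of $h$. Therefore $m(t)=\int_{\R^{d-1}}\tilde\psi(y',t)^2\,dy'$ is continuous, and $m(0)=(1+O(\eps^2))\sigma$ by \eqref{eq:J}. It follows that $m(t)=\sigma+R$ uniformly for $0\leq t\leq3\ell$.

If $\rho$ is a probability density on $(0,3\ell)$ with $\rho(3\ell-t)=\rho(t)$, then $\int\chi^2\rho\,dt=\frac12$ by \eqref{eq:chi}, and so $\int m\chi^2\rho\,dt=\frac\sigma2+R$. We take first $\rho(t)=av_n(at)^2$ and then $\rho=1/(3\ell)$, using \eqref{eq:J} in the second case. This yields
\begin{equation}\label{eq:half}
 \|\tilde\phi e_p\|^2=\frac\sigma2+R\,,\qquad\|\phi\|^2=3\ell\Bigl(\frac\sigma2+R\Bigr)\,.
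\end{equation}
By Lemma~\ref{lem:slab} and the second of these identities,
\begin{equation}\label{eq:mainterm}
 \int_{h^2E_p<2}\Bigl[\frac\sigma2(1-h^2E_p)_++R\Bigr]dp=L_dh^{-d}\|\phi\|^2-\tfrac12L_{d-1}\beta\sigma h^{1-d}+\eps^{-1}h^{1-d}R\,.
\end{equation}
It remains to compare the two quantities in the lemma with the left side of \eqref{eq:mainterm}. For this we put $w_p=\phi\cdot(e_p\circ\Phi)$, extended by zero to $\Omega$, so that $\tilde w_p=\tilde\phi e_p$.

\medskip\noindent\textbf{Step 3:} (Upper bound) Let $(u_i)$ be orthonormal. A change of variables gives $\langle e_p,\widetilde{\phi u_i}\rangle=\langle Jw_p,u_i\rangle$. By Bessel's inequality and $J\leq1$,
\[
 \sum_i|\langle e_p,\widetilde{\phi u_i}\rangle|^2\leq\|Jw_p\|^2\leq\|\tilde\phi e_p\|^2\,.
\]
We apply \eqref{eq:U} to $\phi u_i$, insert \eqref{eq:parseval} and sum over $i$ to obtain
\[
 S(\phi,1+4\eps^2)\leq\int\bigl(1+C\eps^2-(1-C\eps^2)h^2E_p\bigr)_+\,\|\tilde\phi e_p\|^2\,dp\,.
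\]
The integrand vanishes unless $h^2E_p<2$, and then it equals $\frac\sigma2(1-h^2E_p)_++R$ by \eqref{eq:half}. The first bound now follows from \eqref{eq:mainterm}.

\medskip\noindent\textbf{Step 4:} (Lower bound) The functions $w_p$ are bounded and lie in $H^1_0(\Omega)$, so they belong to the form domain of $H$. A change of variables and \eqref{eq:parseval} give
\[
 \int|\langle w_p,f\rangle|^2\,dp=\int_{B\cap\Omega}J^{-1}|\phi f|^2\,dx\leq(1-\eps^2)^{-1}\|\phi f\|^2\,.
\]
Thus Lemma~\ref{lem:trial} applies to the functions $(1-\eps^2)^{1/2}w_p$ with $h^2E_p<1$.

For these $p$ we estimate two error terms. Since $|\chi'|\leq2/\ell$,
\[
 h^2\int_{\R^{d-1}}|\nabla\tilde\phi(y',t)|^2\,dy'\leq8\eps^2m(t)+o(1)
\]
uniformly in $t$, and hence $h^2\|e_p\nabla\tilde\phi\|^2=R$. Moreover, only the bounded functions $v_n$ with $n\leq1/\eps$ occur, and $h^2a=\pi\eps h/3$. Therefore
\[
 h^2\int_\Omega V_+|w_p|^2\,dx\leq h^2a\,\|v_n\|_{L^\infty}^2\|\psi\|_{L^\infty}^2\|V_+\|_{L^1}=o(1)\,.
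\]
Combining these estimates with \eqref{eq:L}, \eqref{eq:product} and \eqref{eq:half}, we find
\[
 -(1-\eps^2)\,\hh[w_p]\geq\frac\sigma2(1-h^2E_p)+R\,.
\]
We integrate over $\{h^2E_p<1\}$ and use \eqref{eq:mainterm} to obtain the second bound.
\end{proof}

\section{From local to global asymptotics}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M(h)=L_dh^{-d}|\Omega|-\frac12L_{d-1}h^{1-d}\int_{\partial\Omega}b\,d\Haus$.

\medskip\noindent\textbf{Step 1:} (The partition of unity) Fix a small $\eps>0$ and choose $r$ with $\omega(r)\leq\eps$. Cover $\partial\Omega$ by finitely many $\eps^2$-flat balls $B^j$ of radius at most $r/2$. Choose real $\psi_j\in C_0^\infty(B^j)$ with $\sum_j\psi_j^2=1$ near $\partial\Omega$. These choices do not depend on $h$. Let $\sigma_j,\underline b_j,\overline b_j$ be the associated quantities in Lemma~\ref{lem:boundary}. Then $\sum_j\sigma_j=\Haus(\partial\Omega)$. For almost every $x\in B^j\cap\partial\Omega$ we have $\underline b_j\leq b(x)\leq\overline b_j$ and $B^j\subset B_r(x)$. Consequently,
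\begin{equation}\label{eq:riemann}
 \int_{\partial\Omega}b\,d\Haus-\eps\leq\sum_j\underline b_j\sigma_j\leq\sum_j\overline b_j\sigma_j\leq\int_{\partial\Omega}b\,d\Haus+\eps\,.
\end{equation}

For $k\geq1$ put $s_k=2^{k-1}\ell$ and
\[
 \chi_k(t)=\begin{cases}\sin\bigl(\frac\pi2(\frac t{s_k}-1)\bigr)&\text{if }s_k\leq t\leq2s_k\,,\\[2pt]
 \cos\bigl(\frac\pi2(\frac t{2s_k}-1)\bigr)&\text{if }2s_k\leq t\leq4s_k\,,\\[2pt]
 0&\text{otherwise}.\end{cases}
\]
Then $\chi^2+\sum_k\chi_k^2=1$, and
\begin{equation}\label{eq:geom}
 \sum_{k\geq1}h^{2-d}s_k^{-1}=2\eps h^{1-d}\,.
\end{equation}
Our partition consists of the functions $\psi_j\chi(\delta)$ and the finitely many nonzero functions $\chi_k(\delta)$. For small $h$ their squares add up to one on $\Omega$. Lemma~\ref{lem:boundary} applies to the former, and Lemma~\ref{lem:bulk} with $s=s_k$ to the latter.

Since $\sum_j\psi_j\nabla\psi_j=0$ near $\partial\Omega$, the function $I$ in \eqref{eq:IMS} is, almost everywhere,
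\[
 I=\Bigl(\chi'(\delta)^2+\sum_k\chi_k'(\delta)^2\Bigr)+\chi(\delta)^2\sum_j|\nabla\psi_j|^2\,.
\]
The first term vanishes for $\delta<\ell$ and equals $\pi^2/(4s_k^2)$ for $s_k<\delta<2s_k$. The second vanishes for $\delta\geq2\ell$, and it is at most $\ell^{-2}$ when $h$ is small. Hence
\begin{equation}\label{eq:I}
 h^2I\leq4\eps^2\ \text{ on }\Omega\,,\qquad I\leq4s_k^{-2}\ \text{ on }\{\delta>s_k\}\,.
\end{equation}

\medskip\noindent\textbf{Step 2:} (Lower bound) Summing over the partition, we have $\Tr H_-=\sum_\phi\Tr(\phi H_-\phi)$ and $\sum_\phi\|\phi\|^2=|\Omega|$. Lemmas~\ref{lem:bulk} and~\ref{lem:boundary}, together with \eqref{eq:riemann} and \eqref{eq:geom}, give
\[
 \Tr H_-\geq M(h)-C\eps h^{1-d}-Ch^{2-d}\|V_+\|_{L^1}+o(h^{1-d})\,.
\]
As $\eps$ is arbitrary, $\Tr H_-\geq M(h)+o(h^{1-d})$.

\medskip\noindent\textbf{Step 3:} (Upper bound for $V=0$) Apply \eqref{eq:IMS} to an orthonormal family of eigenfunctions for the negative eigenvalues of $H_{\Omega,b,0}(h)$, and use \eqref{eq:I}. This gives
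\[
 \Tr(H_{\Omega,b,0}(h))_-\leq\sum_jS\bigl(\psi_j\chi(\delta),1+4\eps^2\bigr)+\sum_kS\bigl(\chi_k(\delta),1+4h^2s_k^{-2}\bigr)\,.
\]
By the same two lemmas, \eqref{eq:riemann} and \eqref{eq:geom}, the right side is at most $M(h)+C\eps h^{1-d}+o(h^{1-d})$. Therefore $\Tr(H_{\Omega,b,0}(h))_-\leq M(h)+o(h^{1-d})$.

\medskip\noindent\textbf{Step 4:} (Upper bound for general $V$) We absorb $V_-$ into a small fraction of the kinetic energy, as is done locally in~\cite{FL21}. The Lieb--Thirring inequality~\cite{LT} states that, for $L^2$-orthonormal $u_i\in H^1(\R^d)$, $\tau>0$ and $0\leq W\in L^{1+d/2}(\R^d)$,
\[
 \sum_i\Bigl(\int_{\R^d}W|u_i|^2\,dx-\tau\|\nabla u_i\|^2\Bigr)\leq C_d\,\tau^{-d/2}\int_{\R^d}W^{1+d/2}\,dx\,.
\]
For $h<1$ we write $q=(1-h^2)q+h^2q$ and apply \eqref{eq:coercive} to the second part. Dropping $V_+$, we obtain
\[
 -\hh[u]\leq\Bigl((1+Ch^4)\|u\|^2-(1-h^2)h^2q[u]\Bigr)+h^2\Bigl(\int_\Omega V_-|u|^2\,dx-ch^2\|\nabla u\|^2\Bigr)\,.
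\]
Sum this over the orthonormal eigenfunctions of $H$ with negative eigenvalues. We use the variational principle for the first bracket and the Lieb--Thirring inequality with $\tau=ch^2$ for the second. With $h_1=h(1-h^2)^{1/2}(1+Ch^4)^{-1/2}$, the result is
\[
 \Tr H_-\leq(1+Ch^4)\Tr(H_{\Omega,b,0}(h_1))_-+Ch^{2-d}\int_\Omega V_-^{1+d/2}\,dx\,.
\]
Since $h_1=h(1+O(h^2))$, we have $M(h_1)=M(h)+O(h^{2-d})$. Step~3 now gives $\Tr H_-\leq M(h)+o(h^{1-d})$, which together with Step~2 proves the theorem.
\end{proof}

\end{document}
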